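# FLUCTUATIONS OF THE ATLAS MODEL OUT OF EQUILIBRIUM

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a central limit theorem for the Atlas model started away from equilibrium. The initial profile is general, the number of particles may be finite or infinite, and finitely many of the lowest ranks may have their own drifts and volatilities. The fluctuations of the ranked particles, including the lowest one, are described by a stochastic heat equation on the moving domain of a Stefan problem. For homogeneous initial data of any density, the lowest particle is at $\kappa\sqrt t$ up to an asymptotically Gaussian error of order $t^{1/4}$, whose covariance we compute. The proof treats the integrated distribution function of the particles as a perturbed solution of an obstacle problem and uses no invariant measure.

## 1. Introduction

This article concerns the fluctuations, as $N\to\infty$, of the finite or countable particle systems

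$$dX_i(t)=N g_{r_i(t)}\,dt+\sigma_{r_i(t)}\,dB_i(t).\tag{1.1}$$

The $B_i$ are independent standard Brownian motions, and $r_i(t)$ is the rank of $X_i(t)$ from the left, with ties broken by labels. We write $Y_1\le Y_2\le\dots$ for the ranked particles. The coefficients $g_k\in\mathbb R$ and $\sigma_k>0$ are fixed, with $g_k=0$ and $\sigma_k=1$ for $k>K$, and

$$S_k:=g_1+\dots+g_k>0\quad\text{for all }k.\tag{1.2}$$

Set $\gamma=S_K$. The case $K=1$, $\sigma_1=1$ is the Atlas model [4, 18]. If $X$ solves (1.1) with $N=1$, then $N^{-1}X(N^2t)$ solves it with the real parameter $N$. Our limit therefore includes the long-time behaviour of a single infinite system.

Pal and Pitman [18] showed that the gaps of the infinite Atlas model are stationary for Poisson initial data of density $2\gamma$, and conjectured Gaussian fluctuations of order $t^{1/4}$. Dembo and Tsai [9] proved this. Fluctuations were also obtained for the other product-form stationary states [3] and for a discrete model in equilibrium [13].

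Out of equilibrium, Cabezas, Dembo, Sarantsev and Sidoravicius [7] proved for Poisson data of any density $\lambda$ that the limit density solves a Stefan problem and that $Y_1(t)/\sqrt t$ tends to a constant $\kappa$. Further laws of large numbers are in [1, 14, 21]. To our knowledge, neither the order nor the limit law of $Y_1(t)-\kappa\sqrt t$ has been determined for any $\lambda\ne2\gamma$. The central limit theorem of Kolli and Shkolnikov [15] allows non-stationary data, but it needs coefficients that are regular functions of the normalized rank, which excludes (1.1). We solve the fluctuation problem for all systems (1.1)–(1.2) and general initial profiles.

We start from the idea of Shkolnikov [20]: the distribution function of a rank-based system obeys a closed equation $\partial_tF=\partial_x^2\Sigma(F)-\partial_x\Theta(F)$ in the limit, and the theory of this equation controls the particles. Define

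$$F^N(t,x)=\frac1N\#\{i:X_i(t)\le x\},\qquad G^N(t,x)=\int_{-\infty}^xF^N(t,z)\,dz.\tag{1.3}$$

Here the flux $\Theta=\gamma1_{(0,\infty)}$ is discontinuous. Integration in space leads to an obstacle problem, a classical reformulation of Stefan problems [11]. We use this equation at finite $N$, with an error term, and prove a regularity estimate for it down to scales below $N^{-1/2}$.

The estimate adapts Caffarelli's non-degeneracy argument [8] and improvement of flatness as in [10], with the iteration stopped at a small scale as in [2]. The heat kernel representation of the counting function follows [9, 21]. The linearization of an obstacle problem goes back to Mignot [17].

We need some notation. Let $p_t$ and $\Phi_t$ be the density and distribution function of the centered normal law of variance $t$. Let $P_t$ be convolution with $p_t$, and let $\mathcal L=\partial_t-\frac12\partial_x^2$. Our assumption on the initial data is the following.

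**(A)** All $X_i(0)$ are non-negative. There are $\alpha>0$ and a non-decreasing, strictly positive $F_0\in L^1((0,\infty),e^{-\alpha x}dx)$ such that $\xi_0^N=\sqrt N(F^N(0,\cdot)-F_0)$ converges in law in this space to some $\xi_0$.

This covers Poisson configurations with intensity $N\,dF_0$, deterministic configurations placed at the quantiles of $F_0$, and $N$ particles started at the origin. It implies $\sum_ie^{-cX_i(0)^2}<\infty$ for all $c>0$, under which (1.1) has a weak solution that is unique in law [5, 19]. Let $G_0,\zeta_0^N,\zeta_0$ be the primitives of $F_0,\xi_0^N,\xi_0$ that vanish on $(-\infty,0]$.

The first theorem prepares the ground. For the Atlas model its law of large numbers overlaps with the works above, and related regularity results are in [6].

**Theorem 1.1.** *Assume (A). The equation*

$$G(t,\cdot)=P_tG_0-\gamma\int_0^tP_{t-s}1_{\{G(s,\cdot)>0\}}\,ds\tag{1.4}$$

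*has a unique non-negative continuous solution, and the supremum of $\sqrt N|G^N-G|$ over any compact set is tight. There is a continuous function $y$ with $y(0)=0$ and $\{G>0\}=\{x>y(t)\}$. Uniformly on compact subsets of $(0,\infty)$, it satisfies $|y(t)-y(s)|=o(|t-s|^{1/2})$.*

*For $t>0$, the function $F=\partial_xG$ is continuous. The density $\rho=\partial_xF$ is smooth and positive on $\Omega=\{t>0,\ x>y(t)\}$, and extends continuously to $x=y(t)$, $t>0$, with value $2\gamma$.*

Equation (1.4) gives $F(t,\infty)=F_0(\infty)$. For $0\le q<F_0(\infty)$, let $y(t,q)$ be the unique $x\ge y(t)$ with $F(t,x)=q$. With $W$ a space-time white noise independent of $\xi_0$, put

$$Z(t,x)=P_t\zeta_0(x)+\int_0^t\int_{y(s)}^\infty\Phi_{t-s}(x-z)\sqrt{\rho(s,z)}\,W(ds,dz).\tag{1.5}$$

For $(t,x)\in\Omega$, let $\mathcal T$ be the first time $s$ at which an auxiliary Brownian motion started at $x$ meets $y(t-s)$. Writing $\mathbf E$ for the average over this motion only, define

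$$\zeta(t,x)=Z(t,x)-\mathbf E\big[Z(t-\mathcal T,y(t-\mathcal T));\ \mathcal T<t\big],\tag{1.6}$$

and set $\zeta=0$ for $x\le y(t)$. The next two theorems are the main results.

**Theorem 1.2.** *Assume (A). Almost surely, $\xi=\partial_x\zeta$ exists on $\Omega$ and extends continuously to $x=y(t)$, $t>0$. Moreover,*

$$\sqrt N\big(Y_{\lfloor Nq\rfloor+1}(t)-y(t,q)\big)\ \Longrightarrow\ -\frac{\xi}{\rho}\big(t,y(t,q)\big)$$

*in law, for uniform convergence on compact subsets of $(0,\infty)\times[0,F_0(\infty))$. Jointly, $\sqrt N(F^N-F)\Rightarrow\xi$ locally uniformly on $\Omega$. In particular,*

$$\sqrt N\big(Y_1(t)-y(t)\big)\ \Longrightarrow\ \eta(t):=-\frac{\xi(t,y(t))}{2\gamma}.$$

*These limits are Gaussian if $\xi_0$ is Gaussian or deterministic.*

For $\operatorname{Re}z>0$, set $J(z,x)=\int_0^\infty v^{z-1}e^{-xv-v^2/2}\,dv$.

**Theorem 1.3.** *Consider the infinite system with $N=1$, $Y_1(0)=0$, and i.i.d. initial gaps of mean $1/\lambda$ and finite variance $\chi/\lambda^3$. Let $\kappa$ be the unique solution of $J(2,\kappa)=\lambda/(2\gamma)$, and set*

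$$R(x)=\lambda+(2\gamma-\lambda)\frac{\Phi_1(-x)}{\Phi_1(-\kappa)}.$$

*For each fixed $k$, as $L\to\infty$, the process $L^{-1/4}(Y_k(Lt)-\kappa\sqrt{Lt})$ converges in law, locally uniformly in $t>0$, to a centered Gaussian process $\eta$. Its covariance is $\mathbb E[\eta(s)\eta(t)]=(st)^{1/4}\int_{\mathbb R}(t/s)^{i\nu}f(\nu)\,d\nu$, where*

$$f(\nu)=\frac{\dfrac{\pi\chi}{2\cosh(2\pi\nu)}+\displaystyle\int_\kappa^\infty\big|J(\tfrac32+2i\nu,x)\big|^2R(x)\,dx}{2\pi\gamma^2\,\big|J(\tfrac52+2i\nu,\kappa)\big|^2}.\tag{1.7}$$

**Remark 1.4.** Formally, $\xi$ solves $\partial_t\xi=\frac12\partial_x^2\xi+\sqrt\rho\,\dot W$ on $\Omega$, with boundary condition $\frac12\partial_x\xi+y'\xi=0$. In equilibrium $y\equiv0$, and this is the Neumann problem of [9]. The setting of [7] is the Atlas model with exponential gaps, for which $\chi=\lambda$.

**Remark 1.5.** The limits depend on $(g_k,\sigma_k)_{k\le K}$ only through $\gamma$. A sign condition on the $S_k$ is needed: if some $S_k<0$, then (2.3) below shows that $Y_1$ escapes to the left at a speed of order $N$.

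When the $X_i$ are logarithmic capitalizations, Theorem 1.2 describes the error of the deterministic capital distribution curve, down to the smallest firm, for a market that has not reached a steady state.

Section 2 estimates the error with which $G^N$ solves (1.4) and deduces Theorem 1.1. Section 3 contains the estimate at the free boundary and the proof of Theorem 1.2. The covariance is computed in Section 4.

## 2. Proof of Theorem 1.1

By Skorokhod's representation theorem and conditioning, we may assume in Sections 2 and 3 that the initial data are deterministic and $\xi_0^N\to\xi_0$. Fix $T>0$, take $N$ large, and put

$$\varepsilon=N^{-1/2},\qquad\tau=N^{-3},\qquad b=\alpha+1,\qquad\mu_t=\frac1N\sum_i\delta_{X_i(t)}.$$

Constants $c,C>0$ do not depend on $N$, and $\|\cdot\|_p$ is the $L^p$ norm of a random variable. Let $\mathcal C$ be the space of continuous $h$ on $[0,T]\times\mathbb R$ such that $e^{-b|x|}h$ vanishes at infinity, with norm $\sup e^{-b|x|}|h|$. Hölder norms refer to the distance $|x-x'|+|t-t'|^{1/2}$.

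A continuous $v$ is caloric if $\mathcal Lv=0$ in distributions, and subcaloric if $\mathcal Lv\le0$. We use the maximum principle and the usual interior estimates. We also use that $v_+$ is subcaloric whenever $v$ is subcaloric on $\{v>0\}$.

Note that $\{G^N>0\}=\{x>Y_1(t)\}$. We define $Z^N$ by

$$G^N(t,\cdot)=P_tG_0-\gamma\int_0^tP_{t-s}1_{\{G^N(s,\cdot)>0\}}\,ds+\varepsilon Z^N(t,\cdot).\tag{2.1}$$

Two propositions will control $Z^N$.

**Proposition 2.1.** *For every $p\ge2$:*

*(a) $\big\|\sup_{t\le T}\int e^{-\alpha z}\mu_t(dz)\big\|_p\le C$;*

*(b) $\|P_v\mu_s(x)\|_p\le Ce^{\alpha|x|}s^{-1/3}v^{-1/6}$ for $0<s\le T$ and $\tau\le v\le T+1$;*

*(c) $\|Y_K(t)-Y_1(t)\|_p\le C(N^{-1}+1_{\{t\le C/N\}})$.*

*Proof.* 1) For fixed $N$ the coefficients are bounded, so $\|\sup_{t\le T}e^{-\theta X_i(t)}\|_p\le C_{N,\theta,p}e^{-\theta X_i(0)}$. This is summable in $i$ for $\theta\ge\alpha$. Hence the Itô formulas below can be summed, the moments involved are finite, and only finitely many particles visit a given left half-line before time $T$.

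Let $V_\theta=\sum_ie^{-\theta X_i}$. Summation by parts and (1.2) give $\sum_kg_ke^{-\theta Y_k}\ge0$. Itô's formula therefore yields

$$d\log V_\theta\le C\theta^2dt+\theta\,dm_\theta,\qquad d\langle m_\theta\rangle\le C\,dt,\tag{2.2}$$

with a continuous martingale $m_\theta$ and $C$ independent of $\theta\ge\alpha$. Since $V_\alpha(0)/N$ is bounded by (A), this proves (a).

2) Apply Itô's formula to $h(u)=P_{s+v-u}\mu_u(x)$, $u\le s$, and let $h^*$ be its maximum. We have $h(0)\le Ce^{\alpha|x|}(s+v)^{-1/2}$. As $N^{-1}v^{-1/2}\le v^{-1/6}$, the finite variation part is bounded by

$$C\int_v^{s+v}(u^{-1}+N^{-1}u^{-3/2})\,du\le Cv^{-1/6}.$$

The inequality $(p_u')^2\le Cu^{-3/2}p_u$ bounds the bracket by $CN^{-1}v^{-1/2}h^*\le Cv^{-1/6}h^*$. By the Burkholder–Davis–Gundy inequality,

$$\|h^*\|_p\le h(0)+Cv^{-1/6}+C\big(v^{-1/6}\|h^*\|_p\big)^{1/2},$$

and (b) follows.

3) The sum $Y_1+\dots+Y_k$ is the minimum of the sums of $k$ distinct particles. Ties occupy zero Lebesgue time, since the differences $X_i-X_j$ have non-degenerate brackets. Tanaka's formula and localization give

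$$d(Y_1+\dots+Y_k)=NS_k\,dt+\sum_{j\le k}\sigma_j\,d\beta_j-dL_k.\tag{2.3}$$

Here the $\beta_j$ are independent Brownian motions, and $L_k$ is non-decreasing and grows only when $Y_k=Y_{k+1}$.

Choose $n>K$ with $S_j>j\gamma/n$ for all $j<n$. Let $\bar Y$ be the mean of $Y_1,\dots,Y_n$ and $H=\sum_{k\le n}(Y_k-\bar Y)^2$. The terms of $dH$ involving the $L_k$ add up to $-2(Y_n-\bar Y)dL_n\le0$. Moreover,

$$\sum_{k\le n}g_k(Y_k-\bar Y)=-\sum_{j<n}(S_j-j\gamma/n)(Y_{j+1}-Y_j)\le-c\sqrt H.$$

Thus $U=(1+N^2H)^{1/2}$ satisfies $dU\le N^2(C/U-c)dt+dm$, where $d\langle m\rangle\le CN^2dt$. For a small fixed $\theta>0$, the drift of $e^{\theta U}$ is then at most $N^2(C-ce^{\theta U})$. Assumption (A) gives $Y_n(0)\le1$ for large $N$, so

$$\mathbb Ee^{\theta U(t)}\le C+e^{CN-cN^2t}.$$

This bounds the moments of $U(t)$ for $t\ge C/N$, and those of $U(t)/N$ for all $t$. Since $Y_K-Y_1\le2U/N$, we obtain (c). ∎

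**Proposition 2.2.** *The fields $Z^N$ are tight in $\mathcal C$. They have a decomposition $Z^N=Z_1^N+Z_2^N+Z_3^N$ such that, for every compact rectangle $\mathcal K\subset(0,T]\times\mathbb R$, the following variables are tight:*

$$\Gamma_{\mathcal K}^N=\|\partial_xZ_1^N\|_{C^{1/4}(\mathcal K)}+\varepsilon^{-1/3}\sup_{\mathcal K}|\partial_xZ_2^N|+\varepsilon^{-3/2}\sup_{\mathcal K}|Z_3^N|.$$

*Proof.* 1) Put $Z_3^N=Z^N-P_\tau Z^N$. By (2.1) and Proposition 2.1(a), $|\varepsilon\partial_xZ^N|\le\Lambda e^{\alpha|x|}$ with a tight variable $\Lambda$. Since $\sqrt\tau=\varepsilon^3$, we get $|Z_3^N|\le C\Lambda\varepsilon^2e^{\alpha|x|}$.

Write $v=t-s+\tau$, and let $\Psi_v$ be the primitive of $\Phi_v$ vanishing at $-\infty$. Itô's formula for $s\mapsto N^{-1}\sum_i\Psi_v(x-X_i(s))$ gives $P_\tau Z^N=Z_1^N+Z_2^N$, where

$$Z_1^N=P_{t+\tau}\zeta_0^N+M^N,\qquad M^N(t,x)=-\varepsilon\sum_i\int_0^t\Phi_v(x-X_i)\sigma_{r_i}\,dB_i,$$

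$$\varepsilon Z_2^N(t,x)=\sum_{k\le K}\int_0^t\Big[g_k\big(\Phi_v(x-Y_1)-\Phi_v(x-Y_k)\big)+\frac{\sigma_k^2-1}{2N}p_v(x-Y_k)\Big]ds.$$

The term $P_{t+\tau}\zeta_0^N$ tends to $P_t\zeta_0$ in $\mathcal C$, and its derivatives are bounded on $\mathcal K$.

2) Let $D=Y_K-Y_1$. The integrand in $\varepsilon Z_2^N$ is bounded by $C\min(1,Dv^{-1/2})+CN^{-1}v^{-1/2}$, and its $x$-derivative by $C(D+N^{-1})v^{-1}$. Split the integral at $s=C/N$. Use Proposition 2.1(c), together with Hölder's inequality with exponents $12$ and $12/11$ on the later part. For any $t_0>0$ this gives

$$\mathbb E\sup_{t\le T,\,x}|Z_2^N|\le C\varepsilon,\qquad\mathbb E\sup_{t_0\le t\le T,\,x}|\partial_xZ_2^N|\le C\varepsilon\tau^{-1/12}=C\varepsilon^{1/2}.$$

3) It remains to treat $M^N$. Define the seminorm $[k]_s=\|(\int k^2d\mu_s)^{1/2}\|_p$ for $p\ge4$. For a deterministic kernel $k_s$, the inequalities of Burkholder–Davis–Gundy and Minkowski give

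$$\Big\|\varepsilon\sum_i\int k_s(X_i)\sigma_{r_i}dB_i\Big\|_p^2\le C\int[k_s]_s^2\,ds.$$

The spatial derivatives of $\Phi_v$ satisfy $(\Phi_v^{(j)})^2\le Cv^{1/2-j}p_v$ for $j=1,2,3$. Hence Proposition 2.1(a) and (b) imply

$$[\Phi_v(x-\cdot)]_s\le Ce^{\alpha|x|},\qquad[\Phi_v^{(j)}(x-\cdot)]_s\le Ce^{\alpha|x|}s^{-1/6}v^{1/6-j/2}.$$

Let $j\in\{0,1\}$, $t\le t'$, and $r=|x-x'|+|t-t'|^{1/2}\le1$. We use the bounds above and $\partial_v\Phi_v=\frac12\Phi_v''$. For $s\le t$, the kernels of $\partial_x^jM^N(t,x)$ and $\partial_x^jM^N(t',x')$ differ in the seminorm by at most

$$Ce^{\alpha|x|}s^{-1/6}v^{-j/3}\min(1,rv^{-1/2}).$$

Bound the minimum by $(rv^{-1/2})^{3/10}$, square, and integrate. The integral converges because $\frac23+\frac3{10}<1$. The interval $[t,t']$ adds at most $Ce^{2\alpha|x|}\int_t^{t'}s^{-j/3}(t'-s)^{-2j/3}ds$. Therefore

$$\|\partial_x^jM^N(t,x)-\partial_x^jM^N(t',x')\|_p\le Ce^{\alpha|x|}r^{3/10}.$$

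This holds for all $t$ when $j=0$, and for $t\ge t_0$ when $j=1$. Also $M^N(0,\cdot)=0$ and $\|\partial_xM^N(t,x)\|_p\le Ce^{\alpha|x|}$.

By Kolmogorov's criterion, $\mathbb E\|\partial_xM^N\|_{C^{1/4}(\mathcal K)}\le C$. Likewise, the expected $C^{1/4}$ norm of $M^N$ on $[0,T]\times[n,n+1]$ is at most $Ce^{\alpha|n|}$. Since $b>\alpha$, the fields $M^N$ are tight in $\mathcal C$. ∎

*Proof of Theorem 1.1.* 1) Let $G^1,G^2$ be non-negative continuous solutions of (1.4) with errors $e^1,e^2\in\mathcal C$ added on the right. Put $w=(G^1-e^1)-(G^2-e^2)$. We claim that

$$|w(t,x)|\le Ce^{b|x|}\sup\big\{e^{-b|z|}|e^1-e^2|(s,z):\ s\le t,\ (G^1G^2)(s,z)=0\big\}.\tag{2.4}$$

Let $\Lambda$ exceed the supremum, and consider the caloric function $h(s,z)=2\Lambda e^{b^2s/2}\cosh(bz)$. The function $\mathcal Lw=\gamma(1_{\{G^2>0\}}-1_{\{G^1>0\}})$ is positive only where $G^1=0$. At such points with $s\le t$ we have $w\le e^2-e^1\le h$. So $(w-h)_+$ is subcaloric up to time $t$. It vanishes at time $0$ and, since $|w|\le\gamma T$, for large $|z|$. Hence $w\le h$, and (2.4) follows by symmetry. In particular, (1.4) has at most one solution.

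2) By Proposition 2.2, we can select realizations along a sequence $N\to\infty$ with $Z^N$ bounded in $\mathcal C$. By (2.4), the corresponding $G^N$ converge in $\mathcal C$. The limit $G$ is non-negative, and it is convex and non-decreasing in $x$. It satisfies (1.4) with $1_{\{G>0\}}$ replaced by a weak-$*$ limit $\psi$ of $1_{\{G^N>0\}}$, and $\psi=1$ on $\{G>0\}$.

The heat potential of a bounded function has $\partial_t$ and $\partial_x^2$ in $L^p_{\rm loc}$ for all finite $p$, and a continuous $x$-derivative [16, Ch. IV]. Thus $\partial_tG=\partial_x^2G=0$ almost everywhere on $\{G=0\}$, which forces $\psi=0$ there. So $G$ solves (1.4), and $F$ is continuous for $t>0$. As $T$ is arbitrary, $G$ is defined for all times. The tightness claim follows from (2.4) and Proposition 2.2.

3) Let $y(t)=\inf\{x:G(t,x)>0\}$. The inequality $G\ge G_0-\gamma t$ shows that $y$ is bounded above on $[0,T]$ and that $\limsup_{t\to0}y(t)\le0$.

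Suppose $G(t,x)>0$. The function $G(s,z)-\frac\gamma2((z-x)^2+t-s)$ is caloric wherever it is positive. It must therefore be positive somewhere on the parabolic boundary of $[0,t]\times[x-\sqrt t,x+\sqrt t]$. Since $G(s,z)\le P_sG_0(z)$, and the right side increases in both variables,

$$\gamma t/2\le P_tG_0(x+\sqrt t).$$

The right side is at most $Ce^{\alpha x}$, and it is $o(t)$ as $t\to0$ for fixed $x<0$. Hence $y$ is bounded on $[0,T]$ and $y(t)\to0=y(0)$.

4) On $\Omega$, the function $G$ is smooth and $\partial_tG=\rho/2-\gamma$. Set $u_h(t,x)=(G(t+h,x)-G(t,x))/h$. Where $u_h>0$ we have $G(t+h,x)>0$, so $\mathcal Lu_h\le0$. Thus $(u_h)_+$ is subcaloric, and so is $(u_h)_-$ by the same reasoning. These functions are bounded in $L^1_{\rm loc}$ on $t>0$, hence locally bounded, uniformly in small $h$. So $G$ is locally Lipschitz in $t>0$.

By convexity, $G(t+h,\cdot)\ge P_hG(t,\cdot)-\gamma h\ge G(t,\cdot)-\gamma h$. Therefore $\gamma-(u_h)_-$ is a bounded non-negative supercaloric function. At a time $s>0$ it equals $\gamma$ on $(-\infty,y(s)]$. At a later time $t$ it is thus at least $\gamma\Phi_{t-s}(y(s)-x)$. Letting $h\to0$ gives

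$$\rho(t,x)\ge2\gamma\Phi_{t-s}(y(s)-x)\qquad\text{on }\Omega.$$

So $\rho\ge c$ on bounded parts of $\Omega$ away from $t=0$. Let $s,t$ lie in a compact subset of $(0,\infty)$, with $y(s)<y(t)$. Then

$$c\,(y(t)-y(s))^2\le G(s,y(t))-G(t,y(t))\le C|t-s|.\tag{2.5}$$

5) Let $t\in[t_0,T]$ and $x=y(t)+d$, with $0<d\le1$. Let $B$ be a standard Brownian motion, and let $\vartheta$ be the minimum of $t_0/2$ and its exit time from $(-1,1)$. Up to $\vartheta$, the process $|u_h|(t-s,x+B(s))$ is a bounded submartingale. By (2.5), for small $h$ it vanishes whenever $B(s)\le-2d-C\sqrt s$. Optional stopping, followed by $h\to0$, gives

$$|\partial_tG(t,x)|\le C\,\mathbb P\big(B(s)>-2d-C\sqrt s\ \text{ for all }s\le\vartheta\big).$$

The right side tends to zero with $d$, by the law of the iterated logarithm. Hence $\rho\to2\gamma$ at the boundary, uniformly in $t\in[t_0,T]$. Since $\partial_tG$ is small near the boundary, the last bound in (2.5) improves to $o(|t-s|)$. ∎

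## 3. Proof of Theorem 1.2

Since $G$ vanishes quadratically at $y$, the estimate $G^N-G=O(\varepsilon)$ does not locate $Y_1$ to order $\varepsilon$. The following deterministic result does. It needs one further input, which excludes sudden excursions of the lowest particle:

$$Y_1(s)-Y_1(t)\le\varepsilon^{-1/40}\big(\sqrt{t-s}+\varepsilon^2\big),\qquad0\le s\le t\le T.\tag{3.1}$$

**Proposition 3.1.** *Take realizations along a sequence $N\to\infty$ such that $Z^N$ is bounded in $\mathcal C$, each $\Gamma_{\mathcal K}^N$ is bounded, and (3.1) holds. For every $t_0\in(0,T)$ there are $C,d_0>0$ such that, for large $N$, all $t\in[t_0,T]$ and all $d\in[0,d_0]$,*

$$|Y_1(t)-y(t)|\le C\varepsilon,\qquad\big|F^N(t,Y_1(t)+d)-F(t,y(t)+d)\big|\le C\varepsilon\big(d^{1/4}+\varepsilon^{1/6}\big).\tag{3.2}$$

*Proof.* 1) Write $Q_r(t,x)=[t-r^2,t]\times[x-r,x+r]$. Testing against a bump function shows that

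$$\mathcal Lv=-\gamma\ \text{ in }Q_l(t,x)\quad\Longrightarrow\quad\sup_{Q_l(t,x)}|v|\ge c\,l^2.\tag{3.3}$$

We first check that $Y_1\to y$ uniformly on $[t_0/2,T]$. Fix $\beta>0$. By (2.4), $G^N-G=O(\varepsilon)$ on compact sets, so eventually $Y_1\le y+\beta$. Suppose $Y_1(s)<y(s)-2\beta$, and let $l=\varepsilon^{1/20}$. For large $N$, (3.1) and the continuity of $y$ give $G^N>0=G$ on $Q_l(s,y(s)-\beta)$. There $v=G^N-\varepsilon Z^N$ is $O(\varepsilon)$ and satisfies $\mathcal Lv=-\gamma$. This contradicts (3.3).

2) We now set up an induction over scales. Let $\delta\le1/16$ be an absolute constant, fixed in step 5, and let $\omega=\delta^2$. By Theorem 1.1 we can choose $r_0\le\min(1,\sqrt{t_0/2})$ such that, for $t\in[t_0,T]$, $r\le r_0$ and $s\in[t-r^2,t]$,

$$|y(s)-y(t)|\le\omega r/8,\qquad|\rho(s,x)-2\gamma|\le\gamma\omega\quad\text{if }0<x-y(s)\le2r_0.\tag{3.4}$$

Fix $t\in[t_0,T]$, and put

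$$x_0=Y_1(t),\qquad Q_r=Q_r(t,x_0),\qquad G_a(s,x)=G(s,x-a),\qquad r_*=\varepsilon^{7/6}.$$

Call the pair $(r,a)$ *good* if

$$|G^N-G_a|\le A\varepsilon r^{5/4}\ \text{ on }Q_r,\qquad|Y_1(s)-x_0|\le r/2\ \text{ for }s\in[t-r^2,t].$$

The constant $A$ is chosen large after $r_0$, and $N$ is then taken large. All choices are uniform in $t$. By step 1, $(r_0,0)$ is good.

We shall prove the following. If $(r,a)$ is good and $r_*\le r\le r_0$, then $(\delta r,a')$ is good for some $a'$ with $|a'-a|\le CA\varepsilon r^{1/4}$. Throughout this range of $r$,

$$\varepsilon r^{5/4}\le\varepsilon^{1/8}r^2,\qquad r\varepsilon^{1/3}\le r^{5/4},\qquad\varepsilon^{3/2}\le r^{5/4}.$$

3) We show that the noise is nearly affine on $Q_r$. Let $k=\partial_xZ_1^N(t,x_0)$. The bound on $\Gamma_{\mathcal K}^N$ gives

$$Z^N(s,x)=Z^N(s,x_0)+k(x-x_0)+O(r^{5/4})\qquad\text{on }Q_r.$$

On the part of $Q_r$ where $x<x_0-r/2$ we have $G^N=0$, so $Z^N$ is caloric there by (2.1). Take a smooth probability density $\phi$ supported in $(x_0-r,x_0-r/2)$, with $\int|\phi''|\le Cr^{-2}$. Since $\phi''$ annihilates affine functions,

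$$\frac d{ds}\int Z^N\phi\,dx=\frac12\int Z^N\phi''\,dx=O(r^{-3/4}).$$

Hence $Z^N(s,x_0)=Z^N(t,x_0)+O(r^{5/4})$. The function $e=\varepsilon(Z^N-Z^N(t,x_0)-k(x-x_0))$ therefore satisfies

$$|e|\le C_0\varepsilon r^{5/4},\qquad\mathcal L(G^N-e)=-\gamma1_{\{G^N>0\}}\qquad\text{on }Q_r.\tag{3.5}$$

The constant $C_0$ does not depend on $A$. We require $A\ge C_0/\omega$.

4) Next we confine both free boundaries to a thin strip:

$$|Y_1(s)-x_0|\le\omega r,\qquad|y(s)+a-x_0|\le\omega r\qquad\text{for }s\in[t-r^2/4,t].\tag{3.6}$$

Put $\beta=\omega r/8$. By (3.4), it suffices to show that $|Y_1(s)-y(t)-a|\le3\beta$ for these $s$, which include $s=t$.

Suppose $Y_1(s)>y(t)+a+3\beta$. At $(s,Y_1(s))\in Q_r$ we have $G^N=0$, while $G_a\ge2\gamma\beta^2$ by (3.4). For large $N$ this contradicts $|G^N-G_a|\le A\varepsilon^{1/8}r^2$.

Suppose instead $Y_1(s)<y(t)+a-3\beta$. Let $l=\varepsilon^{1/20}r$. By (3.1), $Y_1\le Y_1(s)+\beta/2$ on $[s-l^2,s]$ for large $N$. The cylinder $Q_l(s,Y_1(s)+\beta)$ then lies in $Q_r$, and $G^N>0=G_a$ on it. By (3.3) and (3.5),

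$$c\,\varepsilon^{1/10}r^2\le(A+C_0)\varepsilon^{1/8}r^2,$$

which is false for large $N$. This proves (3.6).

5) We now improve the approximation. On $[-\frac14,0]\times[-\frac12,\frac12]$ define

$$v(s,x)=\frac{(G^N-G_a-e)(t+r^2s,\,x_0+rx)}{A\varepsilon r^{5/4}}.$$

Then $|v|\le2$. By (3.5) and (3.6), $|v|\le\omega$ for $x\le-\omega$, and $v$ is caloric for $x>\omega$. Where $v>\omega$ we have $G^N>G_a\ge0$, so $\mathcal Lv\le0$. Where $v<-\omega$ we have $G_a>0$, so $\mathcal Lv\ge0$.

Thus both functions $(\pm v-\omega)_+$ are subcaloric and vanish for $x\le-\omega$. For $x>-\omega$, the maximum principle bounds them by the caloric function $3(2\Phi_{s+1/4}(x+\omega)-1)$. It follows that $|v|\le C\omega$ for $s\ge-1/8$ and $x\le\omega$.

On $(-\frac18,0]\times(\omega,\frac12)$, subtract from $v$ the bounded caloric function that equals $v$ on the side $x=\omega$ and is zero on the rest of the parabolic boundary. The subtracted function is $O(\omega)$. The difference is bounded, caloric, and zero at $x=\omega$. Odd reflection across this side, interior estimates and Taylor's formula give a number $k_1$ with

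$$|k_1|\le C,\qquad|v(s,x)-k_1x_+|\le C(\omega+\delta^2)\quad\text{on }Q_\delta(0,0).$$

These constants are absolute.

Set $a'=a-k_1A\varepsilon r^{1/4}/(2\gamma)$. For large $N$ we have $|a'-a|\le\omega r$. For $a''$ between $a$ and $a'$, (3.4) and (3.6) give

$$|F(s,x-a'')-2\gamma(x-x_0)_+|\le C\gamma\omega r\qquad\text{on }Q_{r/2}.$$

Integrating in $a''$, we obtain

$$G_{a'}-G_a=A\varepsilon r^{5/4}\big(k_1(x-x_0)_+/r+O(\omega)\big).$$

Consequently $|G^N-G_{a'}|\le C_1\delta^2A\varepsilon r^{5/4}$ on $Q_{\delta r}$, with an absolute constant $C_1$. Fix $\delta$ so that $C_1\delta^2\le\delta^{5/4}$. Since $\omega\le\delta/2$, (3.6) shows that $(\delta r,a')$ is good.

6) Iteration gives good pairs $(r_j,a_j)$, with $r_j=\delta^jr_0$ and $a_0=0$, up to the last index $n$ with $r_n\ge r_*$. Let $\Delta=Y_1(t)-y(t)$. By (3.6), $|a_n-\Delta|\le\omega r_n\le r_*$. Summing the increments of $a_j$ gives

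$$|a_j-\Delta|\le C\varepsilon\big(r_j^{1/4}+\varepsilon^{1/6}\big).\tag{3.7}$$

For $j=0$ this is the first claim in (3.2).

For the second claim, let $4r_*\le d\le d_0:=r_0/4$ and $x=x_0+d$. Choose $j$ with $r_{j+1}<4d\le r_j$, and take $e$ as in (3.5) at scale $r_j$. Since $\omega r_j\le d/4$, the function $G^N-G_{a_j}-e$ is caloric on $Q_{d/2}(t,x)$. It is $O(\varepsilon d^{5/4})$ there, so its $x$-derivative is $O(\varepsilon d^{1/4})$ on $Q_{d/4}(t,x)$.

Consider spatial difference quotients at $(t,x)$ with steps $\pm r_*$. Those of $e$ are $O(\varepsilon(d^{1/4}+\varepsilon^{1/3}))$, by the bound on $\Gamma_{\mathcal K}^N$. Those of $G_{a_j}$ equal $F(t,x-a_j)+O(r_*)$. By convexity, $F^N(t,x)$ lies between the two quotients of $G^N$. Together with (3.7), this proves (3.2) for $d\ge4r_*$. For smaller $d$, both $F^N(t,x_0+d)$ and $F(t,y(t)+d)$ are $O(r_*)$ by monotonicity. ∎

*Proof of Theorem 1.2.* 1) We first identify the limit of the noise. Each $M^N(t,x)$ is the terminal value of a continuous martingale. For $u\le t\wedge t'$, the bracket of two such martingales at time $u$ is

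$$\int_0^u\int\Phi_{t-s+\tau}(x-z)\,\Phi_{t'-s+\tau}(x'-z)\,\mu_s(dz)\,ds+O(N^{-1}).$$

Theorem 1.1 implies that $\mu_s=\partial_x^2G^N(s,\cdot)$ tends vaguely, in probability, to $\rho(s,z)1_{\{z>y(s)\}}dz$. The integrand is $o(e^{-\alpha z})$ as $z\to\pm\infty$, so Proposition 2.1(a) controls the tails. Hence the brackets converge in probability to those of the stochastic integrals in (1.5).

Continuous martingales whose brackets converge to continuous deterministic limits converge to the corresponding Gaussian martingales [12, Theorem 7.1.4]. With the estimates in the proof of Proposition 2.2, we get $Z^N\Rightarrow Z$ in $\mathcal C$.

2) Next we show that (3.1) holds with probability tending to one. For $\theta\ge\alpha$,

$$0\le Y_1+\theta^{-1}\log V_\theta\le\theta^{-1}(\alpha Y_1+\log V_\alpha).$$

By Theorem 1.1 and Proposition 2.1(a), with probability tending to one the right side is at most $2\theta^{-1}\log N$ on $[0,T]$.

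Let $\beta=\frac12-\frac1{400}$. By Kolmogorov's criterion, the $\beta$-Hölder constants in time of the martingales $m_\theta$ in (2.2) have uniformly bounded second moments. So, with probability tending to one, they are at most $\log N$ for all $\theta=2^j\alpha$ with $0\le j\le\log_2N$. For these $\theta$ and all $s\le t$, (2.2) gives

$$Y_1(s)-Y_1(t)\le2\theta^{-1}\log N+C\theta(t-s)+(t-s)^\beta\log N.$$

Choose $\theta^{-1}$ comparable to $\sqrt{t-s}+N^{-1}$. The right side is then at most $CN^{1/200}(\log N)(\sqrt{t-s}+N^{-1})$. This implies (3.1), because $\varepsilon^{-1/40}=N^{1/80}$.

3) Take any sequence $N\to\infty$. Along a subsequence, apply Skorokhod's theorem to $Z^N$, the indicator of (3.1), and the variables $\Gamma_{\mathcal K}^N$ for a countable exhausting family of rectangles. We may then assume that, almost surely, $Z^N\to Z$ in $\mathcal C$ and Proposition 3.1 applies. The rest of the argument is pathwise.

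Put $\zeta^N=(G^N-G)/\varepsilon$ and $w^N=\zeta^N-Z^N$. By (2.4), $|w^N|\le Ce^{b|x|}$. On each compact subset of $\Omega\cap\{t\le T\}$, the function $w^N$ is caloric for large $N$. Let $w$ be a subsequential limit, locally uniform together with all derivatives. We determine its boundary values.

For $t\ge t_0$, (3.2) gives $|F^N-F|\le C\varepsilon$ near the boundary, and both functions vanish for $x<y(t)-C\varepsilon$. Hence $|\zeta^N|\le C(x-y(t)+C\varepsilon)_+$ near the boundary. So $w$ takes the values $-Z(t,y(t))$ continuously on the curve.

The supremum in (2.4) involves only points with $z\le\max_{s\le t}y(s)+o(1)$. Since $y(0)=0$ and $Z(0,\cdot)=0$ on $(-\infty,0]$, it follows that $\sup_xe^{-b|x|}|w(t,x)|\to0$ as $t\to0$.

Optional stopping for $w$ along backward Brownian motion now gives $w=\zeta-Z$, with $\zeta$ as in (1.6). Thus the whole sequence converges.

By the Arzelà–Ascoli theorem and the bounds on $\Gamma_{\mathcal K}^N$, the derivative $\partial_xZ$ exists for $t>0$. It is the locally uniform limit of $\partial_xZ_1^N$, and also of the difference quotients of $Z^N$ with steps $\pm r_*$. Since $r_*=o(\varepsilon)$ and $F^N$ lies between the corresponding quotients of $G^N$,

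$$(F^N-F)/\varepsilon\to\xi=\partial_x\zeta\qquad\text{locally uniformly on }\Omega\cap\{t\le T\}.\tag{3.8}$$

4) Let $\eta^N=(Y_1-y)/\varepsilon$ and fix a small $d>0$. Apply (3.2) with $d-\varepsilon\eta^N(t)$ in place of $d$, and use (3.8). This gives

$$\limsup_{N\to\infty}\ \sup_{t_0\le t\le T}\Big|\eta^N(t)+\frac\xi\rho(t,y(t)+d)\Big|\le Cd^{1/4}.$$

So $\eta^N$ is uniformly Cauchy as $N\to\infty$, and $-(\xi/\rho)(t,y(t)+d)$ is uniformly Cauchy as $d\to0$, with the same limit. This proves the continuous extension of $\xi$ and the convergence $\eta^N\to\eta$.

Finally, $Y_{\lfloor Nq\rfloor+1}(t)=\inf\{x:F^N(t,x)>q\}$. For $q$ in a compact subset of $(0,F_0(\infty))$, the asserted convergence follows by inverting (3.8), since $\rho$ is continuous and positive. For $0\le q\le q_0$ with $q_0$ small, invert (3.2), using $\rho\ge\gamma$ near the boundary. For large $N$,

$$\big|Y_{\lfloor Nq\rfloor+1}(t)-y(t,q)-\varepsilon\eta^N(t)\big|\le C\varepsilon\big(q_0^{1/4}+\varepsilon^{1/6}\big).$$

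Letting $N\to\infty$ and then $q_0\to0$ gives uniformity up to $q=0$. All the limit variables are almost sure limits of continuous linear functionals of $Z$, so they are jointly Gaussian whenever $Z$ is. ∎

## 4. Proof of Theorem 1.3

1) Rescale with $N=\sqrt L$. The initial counting process is a renewal process. It satisfies the functional central limit theorem, and its mean absolute deviation from $\lambda x$ is $O(1+\sqrt x)$. Hence (A) holds with $F_0(x)=\lambda x$ and $\xi_0=\sqrt\chi B$, where $B$ is a standard Brownian motion.

Uniqueness in (1.4) implies $G(ct,\sqrt c\,x)=cG(t,x)$. So $y(t)=\kappa\sqrt t$ and $\rho(t,x)=R(x/\sqrt t)$ for some constant $\kappa$ and function $R$. The heat equation gives $R''+xR'=0$. Theorem 1.1 gives $R(\kappa)=2\gamma$, and $|G-P_tG_0|\le\gamma t$ gives $R(\infty)=\lambda$. Thus $R$ has the stated form.

The heat equation for $F(t,x)=\sqrt t\int_\kappa^{x/\sqrt t}R$, evaluated at the boundary, reads $R'(\kappa)=-2\gamma\kappa$. Equivalently, $\kappa J(1,\kappa)=1-\lambda/(2\gamma)$. Since $\kappa J(1,\kappa)+J(2,\kappa)=1$ and $J(2,\cdot)$ is strictly decreasing, $\kappa$ is as stated.

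Theorem 1.2 with $q=(k-1)/N$ now gives convergence to the centered Gaussian process $\eta$. By (1.5) and (1.6), $\zeta(ct,\sqrt c\,x)$ has the same law, as a field, as $c^{3/4}\zeta(t,x)$. Hence $\tilde\eta(u)=e^{-u/4}\eta(e^u)$ is a continuous stationary Gaussian process. It remains to find its spectral measure.

2) Subtract (1.4) from (2.1). For $t>t_0>0$,

$$w^N(t,x)=P_{t-t_0}w^N(t_0,\cdot)(x)+\frac\gamma\varepsilon\int_{t_0}^t\big[\Phi_{t-s}(x-y(s))-\Phi_{t-s}(x-Y_1(s))\big]ds.$$

Let $N\to\infty$ and then $t_0\to0$. We use steps 3 and 4 of the proof of Theorem 1.2, and $\mathbb E|\eta(s)|=Cs^{1/4}$. For all $x$ we obtain

$$\zeta(t,x)=Z(t,x)+\gamma\int_0^tp_{t-s}(x-\kappa\sqrt s)\,\eta(s)\,ds.\tag{4.1}$$

In particular, $\mathbb E|\zeta(1,x)|\le C(1+|x|)^{3/2}$.

For $\theta>0$, integrate (4.1) in $x$ against $E_\theta(t,x)=e^{-\theta x-\theta^2t/2}$. As $t\to\infty$, the left side tends to zero in $L^1$, by scaling and because $\zeta=0$ for $x\le\kappa\sqrt t$. Fubini's theorem on the right side gives

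$$\gamma\theta^{5/2}\int_0^\infty E_\theta(s,\kappa\sqrt s)\,\eta(s)\,ds=-\sqrt{\chi\theta}\int_0^\infty e^{-\theta z}dB(z)-\theta^{3/2}\int_\Omega E_\theta\sqrt\rho\,dW.\tag{4.2}$$

3) Put $\theta=e^{-u/2}$ and $s=e^{u'}$. Substitute $z=e^{u'/2}$ in the $dB$ integral, and use the coordinates $(u',x)$, $x=z/\sqrt s$, in the $dW$ integral. Each term of (4.2) becomes a convolution in $u$.

In terms of $v=e^{(u'-u)/2}$, the left side is $\tilde\eta$ filtered by the integrable kernel $\gamma v^{5/2}e^{-\kappa v-v^2/2}$. The right side is the sum of two independent moving averages of white noise, with kernels

$$\sqrt{\chi/2}\;v^{1/2}e^{-v}\qquad\text{and}\qquad v^{3/2}e^{-xv-v^2/2}\sqrt{R(x)},\quad x>\kappa.$$

The Fourier transforms of the three kernels in $u'-u$ are

$$2\gamma J(\tfrac52+2i\nu,\kappa),\qquad\sqrt{2\chi}\,\Gamma(\tfrac12+2i\nu),\qquad2J(\tfrac32+2i\nu,x)\sqrt{R(x)}.$$

The first of these never vanishes. Indeed, $h=J(z,\cdot)$ solves $h''-xh'=zh$. If $h(\kappa)=0$, integration by parts would give

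$$z\int_\kappa^\infty|h|^2e^{-x^2/2}dx=-\int_\kappa^\infty|h'|^2e^{-x^2/2}dx,$$

which is impossible for $\operatorname{Re}z>0$.

We may therefore equate the spectral measures of the two sides of (4.2) and divide by the squared modulus of the first transform. Since $|\Gamma(\frac12+2i\nu)|^2=\pi/\cosh(2\pi\nu)$, the spectral density of $\tilde\eta$ is (1.7). ∎
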